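\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\uh}{\underline{h}}
\newcommand{\uR}{\underline{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\DDD}{\hfill$\Diamond$}

\title{\uppercase{Exact order of the error and Gaussian fluctuations for the stochastic ranking process}}
\author{Claude}
\date{Autonomous unpublished manuscript}

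\begin{document}
\maketitle

\begin{abstract}
We study the stochastic ranking process whose intensities are atomless Radon measures in time, multiplied by Lipschitz functions of the position. We prove that the joint empirical distribution of type and position converges almost surely, uniformly in time, with no moment or equicontinuity assumption. For every number of particles we bound the time-uniform error from above and from below. When the intensities do not depend on position, the two bounds agree up to absolute constants, whatever the intensity measures are, and we obtain a necessary and sufficient condition for the functional central limit theorem in the supremum norm. Matching bounds and an exact criterion also hold for non-degenerate position dependent intensities with a common time profile. If the relative rates are the quantiles of a law $\lambda$, the criterion reads $\lambda([r,2r])\log r\to0$.
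\end{abstract}

\section{Introduction.}

Fix $T>0$ and $L\ge1$. A \emph{type} is a pair $\alpha=(\rho,h)$ of a Radon measure $\rho$ on $\Rp$ and a continuous function $h:[0,1]\times\Rp\to[0,1]$ such that
\begin{equation}\label{type}
|h(y,t)-h(y',t)|\le L|y-y'|,\qquad
\rho(I)\le L(1+\ur(I))\ \text{ for all intervals } I\subset[0,T].
\end{equation}
Here $\uh(t)=\min_yh(y,t)$ and $\ur(dt)=\uh(t)\rho(dt)$. The second condition is automatic if $h\ge1/L$. We extend $h$ to $y\in\mathbb R$ by its values at $y=0$ and $y=1$. With the vague topology for $\rho$ and the locally uniform topology for $h$, the set $\cA$ of types is a separable metrizable space.

Give each of $N$ particles a type $\alpha_i=(\rho_i,h_i)$ with $\rho_i$ atomless, and an initial position $y_i$, where $\{y_1,\dots,y_N\}=\{0,1/N,\dots,(N-1)/N\}$. These data may depend on $N$ in any way. Take independent Poisson random measures $\nu_i$ on $\Rp\times[0,1]$ with intensities $\rho_i(du)\,d\xi$, and call the points of $\nu_i$ the \emph{proposals} of particle $i$. Almost surely no two proposals are simultaneous. The positions $Y_i(t)$ start from $y_i$. A proposal $(u,\xi)$ of particle $i$ is accepted if $\xi\le h_i(Y_i(u-),u)$. The particle then jumps to $0$, and each particle which it overtakes moves back by $1/N$. This is the stochastic ranking process with intensities $h_i(y,t)\rho_i(dt)$. Our subject is the behavior, for large $N$, of
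\[
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{(\alpha_i,Y_i(t))}.
\]

For constant rates the process is the move-to-front rule of Tsetlin \cite{Ts}, and the limit of $\mu^N_t$ was found in \cite{HH}; see also \cite{BF}. The case $h_i\equiv1$ is the model of Hariya, Hattori, Hattori, Nagahata, Takeshima and Kobayashi \cite{H6}. Their main theorem \cite[Theorem 1.3]{H6} gives the almost sure limit of $\mu^N_t$ at each fixed $t$. They obtain uniformity in $t$ when, among other conditions, the functions $t\mapsto\rho_i((0,t])$ are equicontinuous \cite[Theorem 4.1]{H6}. For constant rates this means that the rates are bounded. Nagahata \cite{N1,N2} proved a law of large numbers and a functional central limit theorem for tagged particles.

Position dependent $C^1$ rates $w_i(y,t)$ were introduced by Hattori and Kusuoka \cite{HK} in the bounded case. The most general law of large numbers that we know for such rates is Hattori's \cite{Hc}. It assumes a common bound $C_W$ on $|\partial_yw_i|$, convergence of the average of $\sup w_i$ to a finite limiting mean, and a polynomial speed of convergence of $\mu_0^N$. Its proof uses an auxiliary independent system, whose error is shown to be $O(N^{-\delta})$ with $\delta<1/2$; see also \cite{Hd}. These rates are covered by \eqref{type}: take $\rho(dt)=(1+\max_yw)\,dt$, $h=w/(1+\max_yw)$ and $L=(1+C_W)(1+T)$.

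In this paper we remove the assumptions of equicontinuity, of a finite mean and of a speed of convergence. We then ask how large the time-uniform error is, and when it is asymptotically Gaussian. For the model of \cite{H6} both questions are answered for arbitrary intensity measures.

Let $\sigma_i(t)$ be the time of the last jump of particle $i$ in $(0,t]$, with $\sigma_i(t)=-y_i$ if there is none. Throughout, $g$ denotes a Borel function from $\cA$ to $[0,1]$, and the subscript $g$ is omitted when $g\equiv1$. On $D=[-1,T]\times[0,T]$ put
\begin{equation}\label{F}
F^N_g(s,t)=\frac1N\sum_{i=1}^Ng(\alpha_i)\one_{\sigma_i(t)>s},
\qquad\text{so that}\qquad Y_i(t)=F^N(\sigma_i(t),t).
\end{equation}
We write $\|\cdot\|$ for the supremum norm on $D$. A \emph{window} is an interval $I=(s,t]\subset(0,T]$, and $X(I)$ means $X(s,t)$ for a function $X$ on $D$. The letter $C$ denotes absolute constants.

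The limit is described by the flow driven particles of \cite{Hp,Hc}. Let $\theta$ be a bounded Borel function on $D$, and let $(\alpha,y_0)\in\cA\times[0,1)$, where $\rho$ may now have atoms. Take Poisson proposals with intensity $\rho(du)\,d\xi$. The process $\sigma^\theta$ starts from $-y_0$, and is reset to $u$ whenever a proposal $(u,\xi)$ satisfies
\[
\xi\le h\bigl(\theta(\sigma^\theta(u-),u),u\bigr).
\]
For a probability measure $\pi$ on $\cA\times[0,1)$ put
\[
\Phi_g[\pi,\theta](s,t)=\int g(\alpha)\,\PP_{\alpha,y_0}[\sigma^\theta(t)>s]\,d\pi,
\qquad p_\pi(I)=\int(1-e^{-\rho(I)})\,d\pi .
\]
We say that $\pi$ has a \emph{fixed atom} at $t$ if $p_\pi(\{t\})>0$. If there is none in $[0,T]$, then by compactness $[0,T]$ can be partitioned into finitely many intervals $J$ with $p_\pi(J)\le1/(100L^2)$. Let $K(\pi)$ be the least number of intervals needed.

\begin{proposition}\label{p:fix}
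If $\pi$ has no fixed atom in $[0,T]$, the equation $f=\Phi[\pi,f]$ has a unique bounded Borel solution. The solution is continuous in $t$, and it is continuous on $D$ if the law of $y_0$ is atomless.\DDD
\end{proposition}

Let $f^N$ be the solution for $\pi=\mu^N_0$, and put $f^N_g=\Phi_g[\mu_0^N,f^N]$. Let $\bar\mu^N_t$ be the law of $(\alpha,f^N(\sigma^{f^N}(t),t))$ when $(\alpha,y_0)$ has law $\mu_0^N$. If $h_i\equiv1$, then simply $f_g^N=\EE F^N_g$. Put $U^N_g(y,t)=\int g(\alpha)\,\mu^N_t(d\alpha\times[y,1))$, and define $\bar U^N_g$ from $\bar\mu^N_t$ in the same way. The error at time $t$ is
\begin{equation}\label{err}
\cE_g(t)=\sup_s|F^N-f^N|(s,t)+\sup_s|F_g^N-f_g^N|(s,t)+\sup_y|U^N_g-\bar U^N_g|(y,t).
\end{equation}

For a window $I$ and $x\ge1$ define
\begin{equation}\label{m}
\begin{gathered}
v_i(I)=(1-e^{-\rho_i(I)})\,e^{-\ur_i(I)},\qquad
\psi_I(\beta)=\sum_{i=1}^N\log\bigl(1+v_i(I)(\cosh\beta-1)\bigr),\\
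m_I(x)=\inf_{\beta>0}\frac{x+\psi_I(\beta)}{\beta},\qquad
R_N(\eta)=\sup\ \min_{1\le k\le n}m_{I_k}(1+\log n).
\end{gathered}
\end{equation}
The supremum is over all $n\ge1$ and all disjoint windows $I_1,\dots,I_n$ of length at most $\eta$. Exchanging $\rho_i$ and $\ur_i$ in \eqref{m} defines $\underline v_i$, $\underline\psi_I$, $\underline m_I$ and $\uR_N(\eta)$. Put $R_N=R_N(T)$ and $\uR_N=\uR_N(T)$. Informally, the number of particles which jump in $I$ deviates from its mean by $m_I(x)$ with probability about $e^{-x}$. Thus $R_N$ is the largest deviation to be expected in a family of disjoint windows chosen in advance.

\begin{theorem}\label{t:err}
For all $N$, all data and all $g$, the following hold with $K=K(\mu_0^N)$.
\begin{enumerate}
\item For every $x\ge1$,
\[
\PP\Bigl[\,\sup_{t\le T}\cE_g(t)>C2^K\Bigl(\frac{R_N}N+\sqrt{\frac xN}\Bigr)\Bigr]\le e^{-x}.
\]
\item $\uR_N/N\le CL^2\bigl(\EE\|F^N-f^N\|+N^{-1/2}\bigr)$.
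\item $\EE\,\cE_g(t)\le C2^KN^{-1/2}$ for each $t\in[0,T]$.
\end{enumerate}
If $h_i\equiv1$ for all $i$, the factor $2^K$ can be omitted, and hence
\begin{equation}\label{exact}
\frac1C\Bigl(\frac1{\sqrt N}+\frac{R_N}N\Bigr)\le\frac1{\sqrt N}+\EE\sup_{t\le T}\cE_g(t)\le C\Bigl(\frac1{\sqrt N}+\frac{R_N}N\Bigr)
\end{equation}
for all $N$, $T$ and $\rho_1,\dots,\rho_N$.\DDD
\end{theorem}

By monotonicity in $s$, the quantity $\|F^N-f^N\|$ in (ii) is within $1/N$ of
\[
\max_i\sup_t|Y_i(t)-f^N(\sigma_i(t),t)|,
\]
the largest error made in predicting a rank from the last jump time. No such lower bound can hold for $\mu^N_t$ alone, which is non-random when all types coincide.

To pass to the limit we assume only that
\begin{equation}\label{A}
\mu^N_0\to\mu_0\ \text{ weakly on }\cA\times[0,1),\ \text{ and $\mu_0$ has no fixed atom in }[0,T].
\end{equation}
Under $\mu_0$ the variable $y_0$ is then uniform. Define $f$, $f_g$, $\mu_t$ and $U_g$ from $\mu_0$ as $f^N$, $f_g^N$, $\bar\mu_t^N$ and $\bar U^N_g$ were defined from $\mu^N_0$.

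\begin{theorem}\label{t:lln}
Assume \eqref{A}. Then $K(\mu_0^N)$ is bounded and $R_N=o(N)$. With probability one, $\|F^N-f\|\to0$ and
\[
\sup_{t\le T}\ \sup_{0\le y\le1}|U^N_g(y,t)-U_g(y,t)|\to0\qquad\text{for all continuous } g.
\]
In particular, almost surely $\mu^N_t\to\mu_t$ weakly for all $t\in[0,T]$.

Conversely, suppose that $h_i\ge1/L$, that $\mu^N_0\to\mu_0$ weakly, and that $F^N$ converges uniformly in probability to a non-random function. Then $\mu_0$ has no fixed atom in $[0,T)$.\DDD
\end{theorem}

For $h\equiv1$ and $s\le t$ the limit is given by
\[
U_g(f(s,t),t)=\int g(\alpha)\,\one_{y_0\ge-s}\,e^{-\rho((s\vee0,t])}\,d\mu_0,
\]
which is the formula of \cite[Theorem 1.3]{H6}. In the notation used there, $f(s,t)$ equals $y_A(t-s,t)$ for $s\ge0$ and $y_B(-s,t)$ for $s\le0$. Absence of fixed atoms amounts to the continuity of $y_A$, on which the proof in \cite{H6} also relies.

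We turn to fluctuations. Let $\cA^1$ be the set of types with continuous $\partial_yh$ on $[0,1]\times\Rp$, with locally uniform convergence of $\partial_yh$ added to the topology. This changes nothing when $h\equiv1$. We write $o_P(1)$ for terms whose supremum norm tends to $0$ in probability. We say that random functions \emph{converge in law} if they differ by $o_P(1)$ from continuous random functions which converge in law in the supremum norm. Put $Z^N_g=\sqrt N(F^N_g-f^N_g)$. We center at $f^N_g$ because \eqref{A} prescribes no speed.

\begin{theorem}\label{t:clt}
Assume \eqref{A} with $\cA^1$ in place of $\cA$, and let $g$ be continuous.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{Lind}
\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ N^{-1/2}R_N(\eta)=0 .
\end{equation}
Then $(Z^N,Z^N_g)$ converges in law to the unique continuous solution of
\[
Z=G+\cL Z,\qquad Z_g=G_g+\cL_gZ.
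\]
Here $\cL_gz=\frac{d}{d\eps}\Phi_g[\mu_0,f+\eps z]\big|_{\eps=0}$ is a bounded linear operator on $C(D)$, and $(G,G_g)$ is a continuous centered Gaussian field with
\[
\EE[G_{g_1}(s,t)G_{g_2}(s',t')]=\int g_1g_2\,\mathrm{Cov}_{\alpha,y_0}\bigl(\one_{\sigma^f(t)>s},\one_{\sigma^f(t')>s'}\bigr)\,d\mu_0
\]
for $g_1,g_2\in\{1,g\}$. Moreover, for $\varphi\in C^1([0,1])$, the process $t\mapsto\sqrt N\int g(\alpha)\varphi(y)\,d(\mu^N_t-\bar\mu^N_t)$ converges in law to
\begin{equation}\label{mulimit}
\int_{-1}^T\varphi'(f(s,t))\,\bigl\{Z_g(s,t)\,f(ds,t)-Z(s,t)\,f_g(ds,t)\bigr\}.
\end{equation}
\item If $Z^N$ converges in law to some continuous field, then \eqref{Lind} holds with $\uR_N(\eta)$ in place of $R_N(\eta)$.
\end{enumerate}
In particular, if $h_i\equiv1$, then $Z^N$ converges in law if and only if \eqref{Lind} holds.\DDD
\end{theorem}

A very weak tail condition is enough to control $R_N$. Put $\ell_N(r)=\#\{i:\rho_i((0,T])>r\}$.

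\begin{proposition}\label{p:tail}
We always have $R_N\le\ell_N(N^2)+C\sqrt{N\log2N}$. If $\sup_N\ell_N(r)/N=O(1/\log r)$ as $r\to\infty$, then $R_N=O(\sqrt N)$. If this supremum is $o(1/\log r)$ and \eqref{A} holds, then \eqref{Lind} holds.\DDD
\end{proposition}

This gives the rate $N^{-1/2}$ and condition \eqref{Lind} under the hypotheses of \cite[Theorem 4.1]{H6} on $\mu^N_t$, and under those of \cite{Hc}. It also gives them for the Zipf rates $(N/i)^{1/b}h(y,t)$, with $h\ge1/L$ and any $b>0$. The values of $b$ fitted to data in \cite{H6} are below $1$, so that the limiting mean rate is infinite. In Section \ref{s:prop} we show that $R_N(\eta)$ and $\uR_N(\eta)$ are comparable whenever $h_i\ge1/L$ and the $\rho_i$ are multiples of one measure. We then make \eqref{Lind} explicit, and show that every order $N^{-\gamma}$ with $0<\gamma<1/2$ occurs for the uniform error. For other position dependent intensities our upper and lower bounds need not match, and we leave the exact order open.

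The description of positions by last jump times goes back to \cite{HH,H6}. The fixed point equation, and the coupling with independent driven particles, are Hattori's \cite{Hp,Hc}. Gaussian limits for this process are due to Nagahata \cite{N2}, who later treated space-time dependent intensities as well \cite{N3}. (We cite the latter paper from memory and do not compare hypotheses with it.) What is new, to our knowledge, is the two-sided estimate, the criterion \eqref{Lind} for convergence of the whole field, and the absence of moment conditions. The main device is to reduce the supremum over all windows to suprema over the windows through one point. These are bivariate empirical processes, and the number of points needed is a number of disjoint windows.

The paper is arranged as follows. Proposition \ref{p:fix} is proved in Section \ref{s:fix}, and Theorem \ref{t:err} in Section \ref{s:err}. Section \ref{s:lln} contains the proofs of Proposition \ref{p:tail} and Theorem \ref{t:lln}, and Section \ref{s:clt} that of Theorem \ref{t:clt}. Section \ref{s:prop} treats proportional intensities.

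\section{Proof of Proposition \ref{p:fix}.}\label{s:fix}

Partition $[0,T]$ into consecutive intervals $J_1,\dots,J_K$ with $p_\pi(J_j)\le1/(100L^2)$. Put $\kappa(t)=2^j$ for $t\in J_j$, and $\|\theta\|_\kappa=\sup_D|\theta(s,t)|/\kappa(t)$.

Call a proposal $(u,\xi)$ \emph{sure} if $\xi\le\uh(u)$. It is accepted wherever the particle is. Fix a non-random $\theta$ and a tolerance $d(u)\ge0$. The tolerance may be random, provided that $d(u)$ is determined by the proposals made strictly before $u$, by this particle and by others with independent proposals. Call a proposal \emph{doubtful} if it is not sure and
\[
\bigl|\xi-h(\theta(\sigma^\theta(u-),u),u)\bigr|\le L\,d(u).
\]
The particle is \emph{doubtful at $t$} if it has a doubtful proposal at some time $u\le t$ and no sure proposal in $[u,t]$.

\begin{lemma}\label{l:doubt}
\begin{enumerate}
\item Let $\theta'$, possibly random, satisfy $\sup_s|\theta'(s,u)-\theta(s,u)|\le d(u)$ at all proposal times $u\le t$. If $\sigma^{\theta'}(t)\ne\sigma^\theta(t)$, then the particle is doubtful at $t$.
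\item The probability of being doubtful at $t$ is at most $2eL^2\sup_u\EE d(u)$. If $\EE d\le\delta\kappa$, the $\pi$-average of this probability is at most $\delta\kappa(t)/8$.\DDD
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\le t$ be the last proposal time with $\sigma^{\theta'}(u-)=\sigma^\theta(u-)$. The two processes differ throughout $[u,t]$, so there is no sure proposal in $[u,t]$. Some proposal at time $u$ is accepted by exactly one of them, and it is doubtful by \eqref{type}.

(ii) The proposals before $u$ are independent of those in $[u,t]$. By the Mecke formula \cite[Theorem 4.1]{LP}, the probability is therefore at most
\[
2L\int_{[0,t]}\EE d(u)\,e^{-\ur([u,t])}\rho(du).
\]
For an interval $J\subset[0,t]$, the set of $u\in J$ with $\rho([u,t])\le r$ has $\rho$-measure at most $r$. Since $\ur([u,t])\ge\rho([u,t])/L-1$, we get
\[
\int_Je^{-\ur([u,t])}\rho(du)\le e\int_0^{\rho(J)}e^{-r/L}dr\le eL(1-e^{-\rho(J)}).
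\]
This gives the first bound. For $t\in J_k$ it bounds the $\pi$-average by
\[
2eL^2\delta\sum_{j\le k}2^jp_\pi(J_j)\le\frac{4e}{100}\,\delta\kappa(t)\le\frac18\delta\kappa(t).\qedhere
\]
\end{proof}

Taking $d=\|\theta'-\theta\|_\kappa\,\kappa$ in the lemma, we obtain
\begin{equation}\label{contr}
\|\Phi_g[\pi,\theta']-\Phi_g[\pi,\theta]\|_\kappa\le\tfrac18\|\theta'-\theta\|_\kappa .
\end{equation}
Hence $\Phi[\pi,\cdot]$ has a unique fixed point. The indicators of $\sigma^\theta(t)>s$ and $\sigma^\theta(t')>s'$ can differ only if a proposal falls between $t$ and $t'$, or a proposal falls between $s$ and $s'$, or $-y_0$ lies between $s$ and $s'$. This gives the continuity statements and proves Proposition \ref{p:fix}.\hfill$\Box$

\section{Proof of Theorem \ref{t:err}.}\label{s:err}

In this section $N$ is fixed and $\pi=\mu^N_0$. Put
\[
V(I)=\sum_iv_i(I),\qquad\omega_N(\eta)=\sup_{|I|\le\eta}p_{\mu^N_0}(I).
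\]
Let $\sigma^\theta_i$ be the driven process built from $\alpha_i$, $y_i$ and $\nu_i$, and define $\hat F^\theta_g$ by \eqref{F} with $\sigma_i^\theta$ in place of $\sigma_i$. For non-random $\theta$ this is an average of independent terms, with mean $\Phi_g[\mu_0^N,\theta]$. The true system is driven by the random function $\theta'(s,u)=F^N(s,u-)$.

The proof has three parts: an estimate for independent particles, a comparison with the true system, and a lower bound. We state them as lemmas, deduce the theorem, and then prove the lemmas.

Suppose that each particle $i$ selects, as a measurable function of $\nu_i$ alone, a set of its proposals which contains the sure ones. Let $\tilde\sigma_i(t)$ be the last selected time up to $t$, or $-y_i$ if there is none, and put
\begin{equation}\label{X}
X(s,t)=\sum_ig(\alpha_i)\bigl(\one_{\tilde\sigma_i(t)>s}-\PP[\tilde\sigma_i(t)>s]\bigr).
\end{equation}
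One example is $N(\hat F_g^\theta-\EE\hat F_g^\theta)$. Two others, with $g\equiv1$, are $X^*$, for which all proposals are selected, and $X_*$, for which only the sure ones are. Let $D_u=[-1,u]\times[u,T]$.

\begin{lemma}\label{l:ind}
For $u\in[0,T]$, $\eta\in(0,T]$ and $a,x\ge1$, every field \eqref{X} satisfies the following.
\begin{enumerate}
\item $\EE\sup_{D_u}|X|\le C\sqrt N$.
\item $\PP\bigl[\sup_{|I|\le\eta}|X(I)|>C\bigl(aR_N(\eta)+\sqrt{N\omega_N(\eta)}+\log2N\bigr)\bigr]\le e^{-a}$.
\item $\PP\bigl[\|X\|>C(R_N+\sqrt{Nx})\bigr]\le e^{-x}$.\DDD
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:stab}
Let $\delta>0$, and let $\theta$ be non-random, bounded, Borel, and continuous in $t$. There is an event $\Omega_{\theta,\delta}$ on which
\[
\|\hat F^\theta-\theta\|\le\delta\quad\text{implies}\quad\|F^N_g-\hat F^\theta_g\|\le2^K\delta\ \text{ for all }g.
\]
For every $\eta\in(0,T]$ with $R_N(\eta)<N\delta/6$, its complement has probability at most
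\begin{equation}\label{fail}
\PP\Bigl[\sup_{|I|\le\eta}|X^*(I)-X_*(I)|>\frac{N\delta}2\Bigr]+\Bigl(2+\frac T\eta\Bigr)\Bigl(2+\frac4\delta\Bigr)e^{-N\delta/9}.
\end{equation}
\DDD
\end{lemma}

\begin{lemma}\label{l:low}
Let $\delta,b\ge0$. If the event
\begin{equation}\label{good}
\Bigl\{\|F^N-f^N\|\le\delta,\ \ \sup_{|I|\le\eta}N|F^N(I)-f^N(I)|\le b\Bigr\}
\end{equation}
has probability at least $5/6$, then
$\uR_N(\eta)\le C\bigl(b+L^2N\delta\,\omega_N(\eta)+\sqrt{N\omega_N(\eta)}+1\bigr)$.\DDD
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:err} assuming the lemmas]
We first pass from $F$ to $U$. Let $(\alpha,\sigma)$ be a random pair, where $\sigma\in(-1,T]$ has no atom of mass larger than $\eps$. Put $H_g(s)=\EE[g(\alpha);\sigma>s]$. For $0\le y\le1$ we have $y\le\PP[H(\sigma)<y]\le y+\eps$, and one of the events $\{H(\sigma)<y\}$ and $\{\sigma>s\}$ contains the other. Hence
\begin{equation}\label{inv}
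\bigl|\EE[g(\alpha);H(\sigma)\ge y]-H_g(-1)+H_g(s)\bigr|\le|H(s)-y|+\eps .
\end{equation}
Apply this to $F^N_g(\cdot,t)$ and to $f^N_g(\cdot,t)$, with $\eps=1/N$ and with $s$ such that $|f^N(s,t)-y|\le1/N$. It follows that the third term in \eqref{err} is at most the sum of the first two plus $4/N$.

(i) Since $\cE_g\le3$, we may assume $x\le N$. Take $\theta=f^N$, $\eta=T$ and $\delta=C_1(R_N/N+\sqrt{x/N})$, where $C_1$ is a large absolute constant. Note that $\EE\hat F^\theta_g=f^N_g$. By Lemma \ref{l:ind}(iii) with $x+3$ in place of $x$, the four fields
\[
N(\hat F^\theta-f^N),\qquad N(\hat F_g^\theta-f_g^N),\qquad X^*,\qquad X_*
\]
have norm at most $N\delta/4$ outside an event of probability $e^{-x}/2$. The last term of \eqref{fail} is also at most $e^{-x}/2$, because $N\delta\ge C_1\max\{x,\sqrt N\}$. Lemma \ref{l:stab} now gives (i).

(ii) Use Markov's inequality and Lemma \ref{l:low}, with $\eta=T$, $\delta=6\EE\|F^N-f^N\|$ and $b=N\delta$.

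(iii) Let $\delta=\sup_t\kappa(t)^{-1}\EE\sup_s|F^N-f^N|(s,t)$. Apply Lemma \ref{l:doubt} with $\theta=f^N$ and $d(u)=\sup_s|F^N(s,u-)-f^N(s,u)|$. We have $\EE d\le\delta\kappa$, since almost surely no proposal occurs at a given time. Together with Lemma \ref{l:ind}(i) for $u=t$, this gives
\[
\EE\sup_s|F^N_g-f^N_g|(s,t)\le CN^{-1/2}+\delta\kappa(t)/8 .
\]
The case $g\equiv1$ shows that $\delta\le CN^{-1/2}$, and (iii) follows.

If $h_i\equiv1$, then $F_g^N=\hat F^\theta_g$, so Lemma \ref{l:ind} gives (i) and (iii) directly, without $2^K$. In this case $\uR_N=R_N$ and we may take $L=1$, which proves \eqref{exact}.
\end{proof}

The proofs of the lemmas use a few elementary facts. The last of them is Gallai's theorem on intervals.

\begin{lemma}\label{l:elem}
Let $a,x\ge1$.
\begin{enumerate}
\item $m_I(x)\le m_I(ax)\le a\,m_I(x)$, and $m_I(x)\to\#\{i:\rho_i(I)>0\}$ as $x\to\infty$.
\item $\sqrt{xV(I)}-x\le\min\{\sqrt{xV(I)},V(I)/3\}\le m_I(x)\le2\sqrt{xV(I)}+x$.
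\item There is $\beta\in(0,x]$ with $x+\psi_I(\beta)\le\beta(m_I(x)+2)$.
\item If a family of windows has no $n+1$ pairwise disjoint members, then some set of at most $n$ points meets the closure of every member.\DDD
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_I$ is the logarithmic moment generating function of a sum of independent symmetric $\{0,\pm1\}$-valued variables. So $\psi_I(\beta)/\beta$ increases to $\#\{i:v_i(I)>0\}$ as $\beta\to\infty$, and (i) follows. For (iii), take $\beta$ which attains the infimum within $1$, and replace it by $x$ if it exceeds $x$.

Concavity of the logarithm gives $\psi_I(\beta)\ge V(I)\log\cosh\beta\ge V(I)\min\{\beta^2,\beta\}/3$. This yields the lower bounds in (ii). For the upper bound, use $\psi_I(\beta)\le V(I)\beta^2$ at $\beta=\min\{1,\sqrt{x/V(I)}\}$.

For (iv), let $u_1$ be the infimum of the right endpoints. It lies in the closure of every member whose left endpoint is at most $u_1$. Discard those members and repeat. If there were an $(n+1)$st round, we could go backwards through the rounds and choose in each a window which ends before the previously chosen one begins. This would give $n+1$ disjoint members.
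\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ind}]
We use two standard results. Let $W_i$ be independent, not necessarily identically distributed, and let $g_i\in[0,1]$. Let $S$ be the supremum of $|\sum_ig_i(\one_B(W_i)-\PP[W_i\in B])|$ over a countable class of sets $B$, and let $V$ be the supremum of the variances of these sums. For a Vapnik--Chervonenkis class with union $B_0$,
\begin{equation}\label{VC}
\EE S\le C\Bigl(\sum_i\PP[W_i\in B_0]\Bigr)^{1/2},
\end{equation}
where the constant depends only on the index of the class. This follows from symmetrization and Dudley's entropy bound \cite[Sections 2.3, 2.6, 2.14]{VW}. Talagrand's inequality, in the form of \cite[Theorem 1.1]{KR}, gives
\begin{equation}\label{Tal}
\PP\bigl[S>C(\EE S+\sqrt{Vx}+x)\bigr]\le e^{-x},\qquad x\ge1 .
\end{equation}
Proposals occur at distinct times. So passing from a family of windows to a countable dense subfamily changes the supremum of $|X|$ by at most $2$, and we may ignore countability.

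Let $\tau_i$ be the first selected time of particle $i$ after $u$. For $(s,t)\in D_u$,
\begin{equation}\label{pivot}
\{\tilde\sigma_i(t)>s\}=\{\tilde\sigma_i(u)>s\}\cup\{\tau_i\le t\}.
\end{equation}
Thus on $D_u$ the field $X$ is the empirical process of the points $W_i=(\tilde\sigma_i(u),\tau_i)$, indexed by complements of quadrants. Now \eqref{VC} gives (i).

Next let $\cI$ be a family of windows $I$ with $|I|\le\eta$, $u\in\bar I$ and $m_I(x)\le b$. We claim that
\begin{equation}\label{claim}
\PP\Bigl[\sup_{\cI}|X|>C\bigl(b+\sqrt{N\omega_N(\eta)}+\log2N\bigr)\Bigr]\le e^{-x}.
\end{equation}
The probability that $i$ selects a proposal in $I$ lies between $1-e^{-\ur_i(I)}$ and $1-e^{-\rho_i(I)}$. So the corresponding indicator has variance at most $v_i(I)$.

Suppose first that $x\le\log2N$. The selection events require a proposal in $[u-\eta,u+\eta]\cap[0,T]$, so \eqref{VC} gives $\EE\sup_{\cI}|X|\le C\sqrt{N\omega_N(\eta)}$. Also $\sqrt{xV(I)}\le b+x$ by Lemma \ref{l:elem}(ii). Hence \eqref{Tal} proves \eqref{claim}.

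Suppose now that $x>\log2N$. Put
\[
q(J)=\sum_i\bigl(2-e^{-\rho_i(J)}-e^{-\ur_i(J)}+\PP[\,i\text{ selects a proposal in }J\,]\bigr)\le3N .
\]
The functions $s\mapsto q((s,u])$ and $t\mapsto q((u,t])$ are monotone and continuous. Choose grids in $[0,u]$ and $[u,T]$, including the endpoints, along which these functions have increments at most $e^{-x}$. Each grid needs at most $3Ne^x+2\le2e^{2x}$ points.

For $I\in\cI$, round the endpoints inwards and outwards to get $I_-\subset I\subset I_+$. The uncentered sums in \eqref{X} are monotone in the window, and their means for $I_-$ and $I_+$ differ by at most $2e^{-x}\le1$. Therefore $|X(I)|\le\max_\pm|X(I_\pm)|+1$. Moreover $\sum_i|v_i(I_\pm)-v_i(I)|\le2e^{-x}$. For the number $\beta\le x$ of Lemma \ref{l:elem}(iii), this implies $\psi_{I_\pm}(\beta)\le\psi_I(\beta)+1$. Symmetrization and Jensen's inequality give, for any window $J$,
\[
\EE e^{\pm\beta X(J)}\le\prod_i\bigl(1+2v_i(J)(\cosh\beta-1)\bigr)\le e^{2\psi_J(\beta)}.
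\]
Consequently
\[
\PP[\,|X(I_\pm)|>10(b+2)\,]\le2e^{-10\beta(b+2)+2\psi_I(\beta)+2}\le2e^{2-10x}.
\]
There are at most $4e^{4x}$ distinct windows $I_\pm$, and $8e^{2-6x}\le e^{-x}$. This proves \eqref{claim}.

For $j\ge1$ let $\cI_j=\{I:|I|\le\eta,\ m_I(j)>R_N(\eta)\}$. By the definition of $R_N(\eta)$, any disjoint subfamily of $\cI_j$ has fewer than $e^{j-1}$ members. In particular $\cI_1$ is empty. By Lemma \ref{l:elem}(iv), at most $e^j$ points suffice to meet the closures of all windows in $\cI_{j+1}\setminus\cI_j$. These windows satisfy $m_I(3aj)\le3aR_N(\eta)$. Apply \eqref{claim} at each of the points, with $x=3aj$ and $b=3aR_N(\eta)$. The total exceptional probability is at most $\sum_{j\ge1}e^{j-3aj}\le e^{-a}$.

It remains to consider windows of length at most $\eta$ which lie in no $\cI_j$. By Lemma \ref{l:elem}(i), such a window has $\rho_i(I)>0$ for at most $R_N(\eta)$ indices $i$. The union of all $\rho_i$-null windows is $\rho_i$-null. So almost surely $|X(I)|\le R_N(\eta)$ for all these windows at once. This proves (ii).

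Finally, (i) for $u=0$ and (ii) for $\eta=T$ give $\EE\|X\|\le C(R_N+\sqrt N)$. Changing one $\nu_i$ changes $\|X\|$ by at most $1$, so the bounded differences inequality \cite{McD} gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Use the tolerance $d=\delta\kappa$, so that $2\delta\le d\le2^K\delta$. For $I=(s,t]$, let $A(I)$ be the number of particles which are doubtful at $t$ and have a proposal, but no sure proposal, in $I$. Define
\[
\Omega_{\theta,\delta}=\{A((s,t])\le Nd(t)/2\ \text{ for all windows }(s,t]\}.
\]
Work on this event, and suppose that $\|\hat F^\theta-\theta\|\le\delta$. Suppose also that
\begin{equation}\label{induct}
\sup_s|F^N(s,u-)-\theta(s,u)|\le d(u)
\end{equation}
at all proposal times $u\le t$. The indicators of $\sigma_i(t)>s$ and $\sigma^\theta_i(t)>s$ agree if $i$ has no proposal in $(s\vee0,t]$, and also if it has a sure one there. By Lemma \ref{l:doubt}(i) they agree if $i$ is not doubtful at $t$. Hence, for all $s$,
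\[
|F^N_g-\hat F^\theta_g|(s,t)\le d(t)/2,\qquad|F^N-\theta|(s,t)\le d(t)/2+\delta\le d(t).
\]
Let $t$ increase to the next proposal time. Since $\theta$ is continuous in $t$ and $d$ is non-decreasing, \eqref{induct} holds at that time too. Induction over the finitely many proposal times proves the first assertion.

We now estimate the probability. Suppose that $n$ disjoint windows of length at most $\eta$ have $V(I)>N\delta/2$. Lemma \ref{l:elem}(ii) and $R_N(\eta)<N\delta/6$ then give $1+\log n<N\delta/18$. Take the points given by Lemma \ref{l:elem}(iv) for the family of all such windows, and add the multiples of $\eta$ in $[0,T]$. The resulting set $\Pi$ has at most $(2+T/\eta)e^{N\delta/18}$ points.

If $\bar I$ misses $\Pi$, then $|I|\le\eta$ and $V(I)\le N\delta/2$. The number of particles with a proposal but no sure proposal in $I$ has mean $\sum_i(e^{-\ur_i(I)}-e^{-\rho_i(I)})\le V(I)$, and it differs from its mean by $X^*(I)-X_*(I)$. So $A(I)\le N\delta\le Nd(t)/2$ outside the event in \eqref{fail}.

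For the other windows, fix $u\in\Pi$. Let $a_i$ be the first time in $[u,T]$ at which $i$ is doubtful, with $a_i=\infty$ if there is none. Choose at most $2+4/\delta$ points $u=t_0<\dots<t_k=T$ such that $\sum_i\PP[t_j<a_i<t_{j+1}]\le N\delta/4$ for $j<k$. Let $S_j$ count the particles which are doubtful at $t_j$ or, if $j<k$, have $t_j<a_i<t_{j+1}$.

Let $I=(s,t]$ have $u\in\bar I$, and let $t_j$ be the last grid point not exceeding $t$. A particle counted in $A(I)$ has $a_i\le t$ and no sure proposal in $(u,t]$, so it is doubtful throughout $[a_i,t]$. Thus $A(I)\le S_j$. The variable $S_j$ is a sum of independent indicators. By Lemma \ref{l:doubt}(ii),
\[
\EE S_j\le Nd(t_j)/8+N\delta/4\le Nd(t_j)/4 .
\]
Chernoff's bound gives $\PP[S_j>Nd(t_j)/2]\le e^{-Nd(t_j)/12}\le e^{-N\delta/6}$. Since $d(t_j)\le d(t)$, summing over $j$ and $u$ proves \eqref{fail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:low}]
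Fix $I=(s,t]$ with $|I|\le\eta$, and condition on all proposals up to time $s$. Let $h_i^-(u)$ and $h^+_i(u)$ be the minimum and the maximum of $h_i(y,u)$ over $|y-f^N(\sigma_i(s),u)|\le\delta$. Let $\chi^\pm_i$ indicate that $i$ has a proposal $(u,\xi)$ with $u\in I$ and $\xi\le h_i^\pm(u)$. Put $S^\pm=\sum_i\chi_i^\pm$ and $c=Nf^N(I)$.

On the event \eqref{good}, particle $i$ stays within $\delta$ of $f^N(\sigma_i(s),u)$ until its first jump in $I$. Hence $S^-\le NF^N(I)\le S^+$ on that event, and \eqref{good} is disjoint from
\[
E_I=\{S^->c+b\}\cup\{S^+<c-b\}.
\]
Each of $S^\pm$ is, conditionally, a sum of independent indicators. Their means $p_i^\pm$ lie in $[1-e^{-\ur_i(I)},1-e^{-\rho_i(I)}]$. By \eqref{type},
\[
p^+_i-p^-_i\le2L\delta\rho_i(I)e^{-\ur_i(I)}\le2L\delta\min\{\rho_i(I),L\}\le4L^2\delta(1-e^{-\rho_i(I)}).
\]
So $\EE S^+-\EE S^-\le\gamma:=4L^2N\delta\,\omega_N(\eta)$. Put $r=\sqrt{2N\omega_N(\eta)}$. By Chebyshev's inequality, any subsum of $S^\pm$ is within $r$ of its mean with probability at least $1/2$. Put $b_1=2b+r+\gamma$ and $b_2=b_1+r+1$. We claim that, for $x\ge1$ and the conditional probability,
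\begin{equation}\label{anti}
\PP[E_I]\le e^{-x}/2\quad\text{implies}\quad\underline m_I(x)\le16b_2 .
\end{equation}

The hypothesis gives $\EE S^-\le c+b+r$ and $\EE S^+\ge c-b-r$. So both means are within $b+r+\gamma$ of $c$. Therefore each of the centered sums $\Sigma^-=S^--\EE S^-$ and $\Sigma^+=\EE S^+-S^+$ exceeds $b_1$ with probability at most $e^{-x}/2$.

We now use the iteration of Hoffmann-J\o rgensen; see \cite[Chapter 6]{LT}. By Ottaviani's inequality, for any ordering of the terms, the partial sums of $\Sigma^\pm$ exceed $b_1+r$ with probability at most $e^{-x}$. Restart the sum each time this happens. The overshoot is at most $1$, so $\PP[\Sigma^\pm>jb_2]\le e^{-jx}$ for all integers $j\ge0$. With $\beta=x/(2b_2)$ we obtain
\[
\EE e^{\beta\Sigma^\pm}\le\sum_{j\ge0}e^{(j+1)x/2-jx}\le e^{3x/2}.
\]

On the other hand, an indicator $\chi$ with mean $p\le1/2$ has non-negative odd central moments. Hence
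\[
\EE e^{\beta(\chi-p)}\ge\EE\cosh\beta(\chi-p)\ge1+p(\cosh(\beta/2)-1).
\]
For any $p$ the left side is at least $1$. For each $i$, at least one of the indicators $\chi_i^-$ and $1-\chi^+_i$ has mean at most $1/2$, and both have mean at least $\underline v_i(I)$. Thus
\[
\exp\underline\psi_I(\beta/2)\le\EE e^{\beta\Sigma^-}\,\EE e^{\beta\Sigma^+}\le e^{3x}.
\]
It follows that $\underline m_I(x)\le8x/\beta=16b_2$, which is \eqref{anti}.

Suppose that $\uR_N(\eta)>16b_2$. Then there are disjoint windows $I_1,\dots,I_n$ of length at most $\eta$ with $\underline m_{I_k}(1+\log n)>16b_2$. The event $E_{I_k}$ is determined by the proposals up to the end of $I_k$. By \eqref{anti}, its probability given the proposals up to the start of $I_k$ exceeds $1/(2en)$. So \eqref{good} has probability at most $(1-1/(2en))^n\le e^{-1/(2e)}<5/6$, a contradiction.
\end{proof}

\section{Proofs of Proposition \ref{p:tail} and Theorem \ref{t:lln}.}\label{s:lln}

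Under \eqref{A}, the map $\rho\mapsto\rho(J)$ is continuous $\mu_0$-almost everywhere for each interval $J\subset[0,T]$. So $p_{\mu^N_0}(J)\to p_{\mu_0}(J)$, and the laws of $\rho([0,T])$ under $\mu_0^N$ are tight. Consequently
\begin{equation}\label{omega}
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\omega_N(\eta)=0,\qquad\ell_N(N^2)=o(N).
\end{equation}
Also, one partition as in Section \ref{s:fix} serves for $\mu_0$ and for all $\mu^N_0$ with $N$ large. In particular $K(\mu^N_0)$ is bounded. In this section and the next, $K$ and $\kappa$ refer to this common partition.

\begin{proof}[Proof of Proposition \ref{p:tail}]
Take $n$ disjoint windows, and put $x=1+\log n$ and $\ell=\ell_N(\sqrt n)$. For one of the windows, say $I$, the sum of $\rho_i(I)$ over the particles not counted in $\ell$ is at most $N/\sqrt n$. Then $V(I)\le\ell+N/\sqrt n$ and $\psi_I(\beta)\le\ell\beta+Ne^\beta/\sqrt n$. Lemma \ref{l:elem}(ii), and the choice $\beta=\frac14\log n$, give respectively
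\begin{equation}\label{two}
m_I(x)\le2\sqrt{x(\ell+N/\sqrt n)}+x,\qquad m_I(x)\le\ell+7\ \text{ if }n\ge(2N)^4 .
\end{equation}
The first claim follows by separating $n<(2N)^4$ from $n\ge(2N)^4$. Since $\min\{x,\ell\}\le\sqrt{x\ell}$, \eqref{two} also gives, for every $n$,
\[
m_I(x)\le3\sqrt{x(\ell+N/\sqrt n)}+C\log2N .
\]
This proves the second claim. Under the last hypothesis, given $\eps>0$, there is $n_0$ such that the right side is at most $\eps\sqrt N+C\log2N$ for $n>n_0$. For $n\le n_0$ and windows of length at most $\eta$, use $V(I)\le N\omega_N(\eta)$, Lemma \ref{l:elem}(ii) and \eqref{omega}. This proves \eqref{Lind}.
\end{proof}

\begin{lemma}\label{l:cont}
Assume \eqref{A}. Let $g$ be continuous, and let $\theta_N$ converge uniformly to $\theta\in C(D)$. Then $\Phi_g[\mu^N_0,\theta_N]\to\Phi_g[\mu_0,\theta]$ uniformly. Moreover,
\[
\int g\,\mathrm{Cov}_{\alpha,y_0}\bigl(\one_{\sigma^{\theta_N}(t)>s},\one_{\sigma^{\theta_N}(t')>s'}\bigr)\,d\mu^N_0
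\]
converges to the same expression for $\theta$ and $\mu_0$.\DDD
\end{lemma}

\begin{proof}
By Skorokhod's representation, take $(\alpha^N,y_0^N)\to(\alpha,y_0)$ almost surely, with laws $\mu^N_0$ and $\mu_0$. Independently, take the points $\tau_1<\tau_2<\cdots$ of a unit Poisson process, and independent uniform marks $\xi_k$. Realize the proposals of type $\alpha$ as $(u_k,\xi_k)$, where
\[
u_k=\inf\{u\ge0:\rho([0,u])\ge\tau_k\},
\]
and put $u_0=-y_0$. Define $u_k^N$ from $(\alpha^N,y_0^N)$ in the same way. Vague convergence gives $u^N_k\to u_k$ in $[-1,\infty]$ almost surely. Almost surely no $u_k$ equals $T$, so the number $n$ of proposals in $[0,T]$ is eventually the same as in the limit. Put
\begin{equation}\label{ajk}
a_{jk}=h(\theta(u_j,u_k),u_k),\qquad0\le j<k\le n,
\end{equation}
and define $a^N_{jk}$ likewise. Then $a^N_{jk}\to a_{jk}$.

The index of the last accepted proposal starts from $0$, and at step $k$ it moves from $j$ to $k$ if $\xi_k\le a_{jk}$. This description remains correct when several $u_k$ coincide. Almost surely $\xi_k\ne a_{jk}$ for all $j,k$, so the accepted indices are eventually the same as in the limit.

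Now let $(s_N,t_N)\to(s,t)$ in $D$. Almost surely $s\ne u_0$, and no $u_k$ with $k\ge1$ equals $s$ or $t$. Hence the indicator of $\sigma^{\theta_N}(t_N)>s_N$ converges almost surely to that of $\sigma^\theta(t)>s$. Bounded convergence gives the statement on covariances, and also
\[
\Phi_g[\mu^N_0,\theta_N](s_N,t_N)\to\Phi_g[\mu_0,\theta](s,t).
\]
On a compact set, convergence along all convergent sequences implies uniform convergence to a continuous limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Proposition \ref{p:tail} and \eqref{omega} give $R_N=o(N)$. By \eqref{contr} and Lemma \ref{l:cont},
\[
\tfrac78\|f^N-f\|_\kappa\le\|\Phi[\mu_0^N,f]-\Phi[\mu_0,f]\|_\kappa\to0 .
\]
The same lemma then gives $\|f^N_g-f_g\|\to0$ for continuous $g$. Theorem \ref{t:err}(i) with $x=2\log N$ and the Borel--Cantelli lemma show that $\|F^N-f\|+\|F_g^N-f_g\|\to0$ almost surely. Choosing $s$ with $f(s,t)=y$ in \eqref{inv}, we get
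\[
\sup_{y,t}|U^N_g-U_g|\le2\|F^N_g-f_g\|+\|F^N-f\|+1/N\to0 .
\]
The null set can be chosen independently of $g$. Indeed, countably many continuous $g'$ are dense among all continuous $g$ in the $L^1(\mu_0)$ norm, and
\[
|U^N_g-U^N_{g'}|\le\int|g-g'|\,d\mu_0^N\to\int|g-g'|\,d\mu_0 .
\]
Weak convergence of $\mu_t^N$ follows, since the products $g(\alpha)\varphi(y)$ of bounded continuous functions determine convergence.

For the converse, the functions $\EE F^N(s,t)$ are continuous on $[0,T]^2$, vanish on the diagonal, and converge uniformly. Hence they are equicontinuous. Since $h_i\ge1/L$, we have $p_{\mu^N_0}(I)\le L\,\EE F^N(I)$. So $\sup_N\omega_N(\eta)\to0$ as $\eta\downarrow0$. For a relatively open interval $J\subset[0,T)$, the map $\rho\mapsto\rho(J)$ is lower semicontinuous, and thus $p_{\mu_0}(J)\le\liminf_Np_{\mu_0^N}(J)$. Shrinking $J$ to a point completes the proof.
\end{proof}

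\section{Proof of Theorem \ref{t:clt}.}\label{s:clt}

We begin with (ii). The limit field is continuous and vanishes on the diagonal. Given $\eps>0$, there are therefore $M$ and $\eta_0$ such that the event \eqref{good}, with $\delta=M/\sqrt N$ and $b=\eps\sqrt N$, has probability at least $5/6$ for $\eta\le\eta_0$ and all large $N$. Lemma \ref{l:low} gives
\[
N^{-1/2}\uR_N(\eta)\le C\bigl(\eps+L^2M\omega_N(\eta)+\sqrt{\omega_N(\eta)}+N^{-1/2}\bigr),
\]
and (ii) follows from \eqref{omega}.

In the rest of the section we assume the hypotheses of (i). Put $G^N_g=\sqrt N(\hat F_g^{f^N}-f^N_g)$. The first lemma below treats the independent system, and the second linearizes its mean.

\begin{lemma}\label{l:equi}
For any non-random $\theta_N$, the fields $\sqrt N(\hat F^{\theta_N}_g-\EE\hat F^{\theta_N}_g)$ are asymptotically equicontinuous in probability on $D$. Moreover, $(G^N,G^N_g)$ converges in law to $(G,G_g)$.\DDD
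\end{lemma}

\begin{proof}
On each $D_u$ the field is an empirical process over a Vapnik--Chervonenkis class, by \eqref{pivot}. Its summands are bounded by $N^{-1/2}$. For two parameters at distance at most $\gamma$, the second moments of the increments of the summands add up to at most $2\omega_N(\gamma)+\gamma+1/N$. By \eqref{omega} and the equicontinuity theorem for triangular arrays \cite[Theorem 2.11.1]{VW}, the fields are asymptotically equicontinuous on $D_u$.

The rectangles $D_u$, with $u$ a multiple of $\eta$, and the set $\{(s,t)\in D:s\ge0,\ t\le s+\eta\}$ form a finite cover of $D$ by closed convex sets. By following a segment through this cover, we see that the modulus of continuity on $D$ is at most the sum of the moduli on the pieces. On the last piece the modulus is at most twice the supremum of the absolute value of the field. By Lemma \ref{l:ind}(ii), \eqref{Lind} and \eqref{omega}, this supremum tends to $0$ in probability as $N\to\infty$ and then $\eta\downarrow0$. This proves the first claim.

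The finite dimensional distributions of $(G^N,G_g^N)$ converge by Lindeberg's theorem and Lemma \ref{l:cont}. Bilinear interpolation on a grid of mesh at most $1/N$ changes these fields by $o_P(1)$, and the interpolated fields are tight in $C(D)$. The second claim follows.
\end{proof}

\begin{lemma}\label{l:der}
The operator $\cL_g$ is well defined and linear on $C(D)$, and $\|\cL_gz\|_\kappa\le\|z\|_\kappa/8$. For each $z\in C(D)$,
\[
\sqrt N\bigl(\Phi_g[\mu^N_0,f^N+z/\sqrt N]-f^N_g\bigr)\to\cL_gz\quad\text{uniformly on }D.
\]
\DDD
\end{lemma}

\begin{proof}
Let $(\alpha,y_0)$ have law $\mu_0$. We first show that, almost surely, every value $r$ taken by $\sigma^f$ satisfies
\begin{equation}\label{interior}
0<f(r,u)<1\qquad\text{for all }u\in[0,T]\text{ with }u>r.
\end{equation}
The upper bound holds because, with positive probability, $y_0\ge-r$ and there is no proposal in $[0,T]$. For $r<0$ we have $f(r,u)\ge-r$, and $y_0>0$ almost surely. Suppose that $r$ is a jump time and $f(r,u)=0$. For a rational $q\in(r,u)$ we then have $r\in[r_q,q]$, where $r_q=\min\{s\ge0:f(s,q)=0\}$. As there is no fixed atom, the probability of a jump in $[r_q,q]$ is $f(r_q,q)=0$. This proves \eqref{interior}.

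Use the coupling of Lemma \ref{l:cont} in $\cA^1$, with $\theta=f$, and let $(s_N,t_N)\to(s,t)$. Given everything except the marks, the probability of $\sigma^f(t)>s$ is a polynomial $Q(a)$ in the numbers \eqref{ajk}. The polynomial depends only on which $u_k$ exceed $s$ and which exceed $t$. So for large $N$ the same polynomial serves for the $N$th system at $(s_N,t_N)$. Let $a^N$ and $\tilde a^N$ be its arguments for $f^N$ and for $f^N+z/\sqrt N$. By the mean value theorem,
\begin{equation}\label{mvt}
\sqrt N\bigl(Q(\tilde a^N)-Q(a^N)\bigr)=\sum_{j<k}\bigl(\partial_{jk}Q(a)+o(1)\bigr)\,\sqrt N(\tilde a^N_{jk}-a^N_{jk}).
\end{equation}
The last factor is bounded by $L\|z\|$. If $0<f(u_j,u_k)<1$, it converges to $\partial_yh(f(u_j,u_k),u_k)\,z(u_j,u_k)$.

For the other pairs, $\partial_{jk}Q(a)=0$ almost surely. This is clear if $u_k>t$. If $u_k\le t$, the derivative is a product of two factors. The first is the probability that the last accepted index before step $k$ is $j$. The second is the difference between the probabilities of $\sigma^f(t)>s$ when the index after step $k$ is $k$ and when it is $j$. The second factor vanishes if $u_j=u_k$. If $u_j<u_k$, the first vanishes by \eqref{interior}.

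On the unit cube $|\partial_{jk}Q|\le1$. So, given the sequence of types, the difference quotients of the conditional probabilities are dominated by $L\|z\|n_*^2$, where $n_*=\#\{k:\tau_k\le\sup_N\rho^N([0,T])\}$ is a Poisson variable. After averaging over the $\tau_k$, they are bounded by $2eL^2\|z\|$, by Lemma \ref{l:doubt}. Two applications of dominated convergence show that the expression in the lemma, evaluated at $(s_N,t_N)$, tends to
\[
\int g(\alpha)\,\EE_{\alpha,y_0}\Bigl[\sum_{j<k}\partial_{jk}Q(a)\,\partial_yh(f(u_j,u_k),u_k)\,z(u_j,u_k)\Bigr]d\mu_0 .
\]
Hence the convergence is uniform, and the limit is continuous in $(s,t)$ and linear in $z$. The same argument applies with $\mu_0$, $f$ and any non-zero null sequence in place of $\mu^N_0$, $f^N$ and $N^{-1/2}$. It identifies the limit as $\cL_gz$. The norm bound follows from \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}{\rm(i)}]
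By Lemma \ref{l:der}, $1-\cL$ is invertible on $C(D)$. Fix $z\in C(D)$ and put $\theta_N=f^N+z/\sqrt N$. The difference $\sqrt N(\hat F_g^{\theta_N}-\EE\hat F^{\theta_N}_g)-G^N_g$ is asymptotically equicontinuous by Lemma \ref{l:equi}. By Lemma \ref{l:doubt}, its variance at each point is at most $2eL^2\|z\|/\sqrt N$. So it is $o_P(1)$, and Lemma \ref{l:der} gives
\begin{equation}\label{expand}
\sqrt N(\hat F^{\theta_N}_g-f^N_g)=G^N_g+\cL_gz+o_P(1).
\end{equation}

Fix $\eps>0$ and put $\delta=2\eps/\sqrt N$. We have $\PP[\Omega_{\theta_N,\delta}]\to1$. To see this, let $a\ge1$. By \eqref{Lind} and \eqref{omega} we can choose $\eta$ so that, for large $N$, $R_N(\eta)<N\delta/6$ and the threshold in Lemma \ref{l:ind}(ii) is at most $N\delta/4$. Then \eqref{fail} is at most $2e^{-a}+o(1)$, and $a$ is arbitrary.

By Lemma \ref{l:equi} there are $\gamma_1,\dots,\gamma_k\in C(D)$ such that $\min_l\|G^N-\gamma_l\|<\eps$ with probability at least $1-\eps$ for large $N$. Apply the preceding statements to each $z=z_l:=(1-\cL)^{-1}\gamma_l$. For $g\equiv1$, \eqref{expand} becomes
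\[
\sqrt N(\hat F^{\theta_N}-\theta_N)=G^N-\gamma_l+o_P(1).
\]
So, outside an event of vanishing probability, $\|G^N-\gamma_l\|<\eps$ implies $\|\hat F^{\theta_N}-\theta_N\|\le\delta$. By Lemma \ref{l:stab} and \eqref{expand}, it then implies
\[
\|Z^N_g-G^N_g-\cL_g(1-\cL)^{-1}\gamma_l\|\le(2^{K+1}+1)\eps .
\]
Let $\tilde G^N=G^N+o_P(1)$ be the continuous interpolation of $G^N$. Since $\eps$ is arbitrary, we conclude that
\[
Z^N_g=G^N_g+\cL_g(1-\cL)^{-1}\tilde G^N+o_P(1).
\]
This holds for $g\equiv1$ as well. Lemma \ref{l:equi} now gives the convergence of $(Z^N,Z^N_g)$.

Finally, $\int g\varphi\,d\mu^N_t=-\int\varphi(F^N(s,t))\,F^N_g(ds,t)$, and the same identity relates $\bar\mu^N_t$ to $f^N$ and $f^N_g$. The field $Z^N_g$ vanishes at $s=-1$ and $s=T$. Integration by parts therefore shows that $\sqrt N\int g\varphi\,d(\mu_t^N-\bar\mu^N_t)$ equals
\[
\int Z^N_g(s-,t)\,d_s\varphi(f^N(s,t))-\int\sqrt N\bigl(\varphi(F^N)-\varphi(f^N)\bigr)(s,t)\,F^N_g(ds,t).
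\]
The two integrands converge jointly in law to $Z_g$ and $\varphi'(f)Z$. The integrators have uniformly bounded variation in $s$, and they converge uniformly to $\varphi(f)$ and $f_g$. Approximating the integrands uniformly by step functions of $s$, we obtain convergence in law to \eqref{mulimit}.
\end{proof}

\section{Case of intensities proportional to one measure.}\label{s:prop}

Let $a$ be an atomless Radon measure with $A:=a((0,T])>0$, and assume that
\begin{equation}\label{prop}
\rho_i=w_i\,a,\qquad w_i\ge0,\qquad h_i\ge1/L .
\end{equation}
For $h_i\equiv1$ this includes the setting of \cite[Section 5]{H6}. Put $\lambda^N=N^{-1}\sum_i\delta_{w_i}$.

\begin{theorem}\label{t:prop}
Assume \eqref{prop}.
\begin{enumerate}
\item $R_N(\eta)\le L^2\uR_N(\eta)$ for all $\eta$. Hence \eqref{exact} holds with constants depending only on $L$ and $K$. Under the assumptions of Theorem \ref{t:clt}, condition \eqref{Lind} is necessary and sufficient for the convergence in law of $Z^N$.
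\item Suppose that $\eps_N:=\sup_r|\lambda^N([0,r])-\lambda([0,r])|=o(N^{-1/2})$ for a probability measure $\lambda$ on $\Rp$. Then \eqref{Lind} is equivalent to
\begin{equation}\label{crit}
\lim_{r\to\infty}\lambda([r,2r])\log r=0 .
\end{equation}
\end{enumerate}
\DDD
\end{theorem}

\begin{proof}
(i) In each window $I$ choose a window $J$ with $a(J)=a(I)/L$. With $r=w_ia(I)$ we have
\begin{equation}\label{vv}
v_i(I)\le(1-e^{-r})e^{-r/L}\le L^2(1-e^{-r/L^2})e^{-r/L}\le L^2\underline v_i(J).
\end{equation}
So $\psi_I\le L^2\underline\psi_J$ and $m_I\le L^2\underline m_J$, which gives (i).

(ii) Fix $\eta$. For large $r$ there are at least $Ar/2$ disjoint windows of $a$-measure $1/r$ and length at most $\eta$. Each has $V(I)\ge e^{-3}N\lambda^N([r,2r])$. By Lemma \ref{l:elem}(ii),
\[
\liminf_{N\to\infty}R_N(\eta)^2/N\ge e^{-3}\lambda([r,2r])\log(Ar/2).
\]
Thus \eqref{Lind} implies \eqref{crit}.

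Conversely, assume \eqref{crit} and fix $\eps>0$. Among $n$ disjoint windows of length at most $\eta$, let $I$ have the least $a$-measure. If $a(I)=0$, then $m_I=0$. Otherwise write $a(I)=e^{-k}$, so that $n\le Ae^k$. If $\eta$ is small enough, independently of $N$, then $k$ is so large that
\[
1+\log n\le2k,\qquad e^{-k/4}\le\frac{\eps^2}k,\qquad\lambda([e^j,e^{j+1}])\le\frac{\eps^2}k\ \text{ for all real }j\ge\frac k2-1 .
\]
By the first inequality in \eqref{vv}, $v_i(I)\le\bar v(w_i)$, where $\bar v(w)=\min\{1,Le^{-|\log w-k|}\}$. The function $H(w)=\log(1+\bar v(w)(\cosh\beta-1))$ is unimodal, with values in $[0,\beta]$. Hence
\[
\psi_I(\beta)\le N\int H\,d\lambda+2N\eps_N\beta .
\]
Let $\beta\le k/4$. The region $w\le e^{k/2}$ contributes at most $Le^{-k/2}\beta^2e^\beta\le L\eps^2\beta^2/k$ to the integral. The remaining region contributes at most
\[
\frac{2\eps^2}k\sum_{j=0}^\infty\log\bigl(1+Le^{-j}(\cosh\beta-1)\bigr)\le C_L\frac{\eps^2\beta^2}k,
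\]
where $C_L$ depends only on $L$. The last bound is immediate for $\beta\le1$. For $\beta>1$, each term with $j\le\beta$ is at most $\beta+\log(1+L)$, and the other terms add up to at most $2L$. For $N\ge16/\eps^2$ we may take $\beta=k/(\eps\sqrt N)$, and we obtain
\[
m_I(1+\log n)\le(2+L+C_L)\,\eps\sqrt N+2N\eps_N .
\]
This proves \eqref{Lind}.
\end{proof}

The quantiles $w_i=\inf\{r\ge0:\lambda((r,\infty))\le i/N\}$ satisfy $\eps_N\le1/N$ and $\lambda^N((r,\infty))\le\lambda((r,\infty))$. In particular $K$ is bounded in $N$ for these weights. Our last result shows that the logarithmic tail conditions of Proposition \ref{p:tail} are sharp: $o$ cannot be replaced by $O$ for \eqref{Lind}, and $\log r$ cannot be replaced by a smaller power of $\log r$ for the rate $N^{-1/2}$.

\begin{corollary}
Assume \eqref{prop}, and let the $w_i$ be the quantiles of
\[
\lambda=\sum_{j\ge1}2^{-j}\delta_{\exp(2^{j/\vartheta})},\qquad0<\vartheta\le1 .
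\]
If $\vartheta<1$, then $\EE\|F^N-f^N\|$ has exact order $N^{-\vartheta/(1+\vartheta)}$, although the error at each fixed time is $O(N^{-1/2})$. If $\vartheta=1$, the uniform error is $O(N^{-1/2})$, but \eqref{Lind} fails.\DDD
\end{corollary}

\begin{proof}
Put $M=N^{1/(1+\vartheta)}$ and $x=1+\log n$. Since $\lambda((r,\infty))\le2(\log r)^{-\vartheta}$ for $r>1$, we have $\ell_N(\sqrt n)+N/\sqrt n=O(Nx^{-\vartheta})$. Use the first bound in \eqref{two} for $x\le M$, and the second for $x>M$. This gives $R_N=O(M)$.

For the reverse bound, choose $j$ with $2^{j/\vartheta}$ of order $M$, and take as many disjoint windows of $a$-measure $\exp(-2^{j/\vartheta})$ as possible. Then $x$ has order $M$, and $V(I)\ge e^{-3}(N2^{-j}-2)$ has order at least $M$. By Lemma \ref{l:elem}(ii), $R_N$ has exact order $M$. The statements on the error now follow from Theorems \ref{t:err} and \ref{t:prop}(i). For $\vartheta=1$, condition \eqref{crit} fails along $r=\exp(2^j)$.
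\end{proof}

\end{document}
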